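# Completeness of Cyclic Proofs and Park Induction for Guarded Fixpoint Logics

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper gives complete finitary proof systems for guarded fixpoint logic. The logic has been known to be decidable since 1999, but completeness theorems have covered only modal fragments of it. We prove that two systems are complete: an analytic cyclic-proof system without a substitution rule, and first-order logic with Park's two fixpoint axioms. The proof draws all variables from a finite pool, folds a winning proof-search strategy into a cyclic proof, and shows that this cyclic proof is sound in Henkin models. The completeness of Park's axioms extends to guarded negation fixpoint logic, even with unguarded parameters and with arbitrary Datalog queries as hypotheses.

## 1 Introduction

A *cyclic proof* is a finite derivation with back edges in which some well-founded quantity decreases infinitely often along each infinite path. Such proofs are a main source of completeness theorems for modal fixpoint logics. *Guarded fixpoint logic* (GFP), due to Grädel and Walukiewicz [10], extends the modal $\mu$-calculus to relations of any arity. For example, the GFP sentence

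$$\exists xy.E(x,y)\ \wedge\ \forall xy.\Big(E(x,y)\to (\exists z.E(y,z))\wedge[\mu X(x).\forall z.(E(z,x)\to X(z))](x)\Big)$$

forces an infinite forward path and forbids infinite backward paths. All its models are infinite.

GFP is decidable. So are guarded negation fixpoint logic (GNFP) [3] and its extension GNFP-UP with unguarded parameters [4], which can express transitive closures. The decision procedures use automata, and they do not tell us which principles of reasoning suffice to derive the valid sentences.

For the modal $\mu$-calculus, Walukiewicz [24] proved that Park induction suffices. Complete cyclic systems are known for the hybrid $\mu$-calculus [8] and the two-way $\mu$-calculus [2, 12, 17]. Among first-order calculi, the cyclic system of [1] was proved complete for the modal fragment, and monadic fixpoint logic was axiomatized over finite trees [9]. Enqvist [8, Section 1] raised the problem of finding complete finitary systems for the hybrid $\mu$-calculus with backward modalities and, eventually, for GFP. To our knowledge, no such system has been given for GFP, GNFP or GNFP-UP.

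There are three obstacles.

1. Unfolding a formula introduces fresh variables, so sequents need not repeat.
2. A negated transitive closure constrains paths that run through unboundedly many sequents, in both directions.
3. Cycles cannot always be replaced by induction [6]. The translations in [5, 11, 21] assume arithmetic, ordinals or a primitive well-founded order, and pure fixpoint logic supplies none of these as primitives.

This paper solves Enqvist's problem. We give an analytic cyclic-proof system that is complete for GFP. We also prove that the ordinary calculus for least fixpoint logic, which consists of first-order logic and Park's axioms, derives every valid formula of GFP, GNFP and GNFP-UP. Proofs in this second system may use unguarded auxiliary formulas.

The starting point is the substitution elimination of Saotome and Nakazawa [18]. They observe that a variable need only be fresh for the current sequent, so an infinite proof can reuse a finite stock of variables. They then place a back edge only between identical sequents that come from the same node of a finite control graph, which preserves the trace condition. Their control graph is a given cyclic proof. Ours is the memory of a winning strategy. To apply the idea, we must first fit negated recursive queries into sequents of bounded size. This is done by a composition lemma that holds in Henkin models.

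Several other ingredients have precedents. Coding tree-like models with finitely many names is standard for guarded logics [10], and proof-search games come from [15]. Our rank comparisons adapt signatures [22], Vardi's treatment of detours [23] and the ordinal annotations of [2]. Composition arguments in Henkin models appear in [9]. Lemma 6 is Moschovakis's stage comparison theorem [14], proved from induction alone; compare [19]. Lemma 8 uses size-change graphs [13] and transition invariants [16], the latter as in [5].

**Structure of the paper.** Section 2 defines a fragment $\mathcal F$ of least fixpoint logic and the two proof systems. Section 3 shows that both refute every unsatisfiable sentence of $\mathcal F$. Section 4 derives completeness for the guarded logics and shows a limit of the result. Section 5 concludes.

## 2 Proof Systems for Fixpoint Logic with Guards

### 2.1 Least Fixpoint Logic and the Fragment $\mathcal F$

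Fix a finite signature $\sigma$ of relation symbols and constants. We assume it has a constant, since adding one changes neither validity nor provability.

Least fixpoint logic (LFP) extends first-order logic with equality by relation variables and formulas $[\mu X(\vec x).\psi](\vec t)$, where $X$ is positive in $\psi$. The free first-order variables of $\psi$ outside $\vec x$ are the *parameters* of this fixpoint. The operator $\nu$ is defined by duality. In a *standard model*, $\mu$ denotes the least fixpoint. Validity and satisfiability refer to standard models.

**Definition 1 (Guards and queries).** A *guard* is a constant-free existential positive first-order $\sigma$-formula $\gamma(\vec y)$ with the following property: in every structure, any two distinct elements of a tuple satisfying $\gamma$ occur together in a tuple of some relation.

A *query* is built from atoms, $\top$ and $\bot$ by $\wedge$, $\vee$, $\exists$ and fixpoints $[\mu Z(\vec z).\gamma(\vec z)\wedge\theta](\vec t)$, where $\gamma$ is a guard. These fixpoints may have parameters.

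For instance, $\top$ is a guard for a single variable. Hence reachability, $[\mu Z(z).\,z=x\vee\exists z'.(Z(z')\wedge E(z',z))](y)$, is a query.

**Definition 2 (The fragment $\mathcal F$).** The formulas of $\mathcal F$ are given by

$$\begin{aligned}\phi::={}&\top\mid\bot\mid R(\vec t)\mid t=t'\mid X(\vec t)\mid\phi\wedge\phi\mid\phi\vee\phi\mid\exists x.\phi\\&\mid[\mu X(\vec x).\phi](\vec t)\mid[\nu X(\vec x).\phi](\vec t)\mid\neg Q[\gamma_1\wedge\neg\phi_1/U_1,\ldots,\gamma_n\wedge\neg\phi_n/U_n].\end{aligned}$$

The two displayed fixpoints, called *outer* fixpoints, have no parameters and need no guard. In the last clause, $n\ge0$ and $Q$ is a query whose free relation variables are $U_1,\ldots,U_n$. Each $U_i(\vec y_i)$ is replaced by $\gamma_i(\vec y_i)\wedge\neg\phi_i(\vec y_i)$, where $\gamma_i$ is a guard and all free first-order variables of $\phi_i$ are among $\vec y_i$.

A *tree decomposition* of a structure assigns a finite *bag* of elements to each node of a tree. Each element and each tuple of a relation must lie in a bag, and the nodes containing a given element must be connected. We call a tuple *local* if it lies in a bag. Finitely many pairwise intersecting subtrees have a common node, so every tuple satisfying a guard is local.

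### 2.2 Inductive-Proof System $\mathsf{Park}$

**Definition 3 ($\mathsf{Park}$).** The system $\mathsf{Park}$ is classical first-order logic with equality, over all LFP formulas, with the following axiom schemes. Here $P$ abbreviates $\mu X(\vec x).\psi$, and $\chi$ is any formula.

$$\forall\vec x.(\psi[P/X]\to P(\vec x)),\qquad\qquad\forall\vec x.(\psi[\chi/X]\to\chi)\to\forall\vec x.(P(\vec x)\to\chi).$$

A *Henkin model* is a structure together with a truth value for each LFP sentence with parameters from the structure. The truth values must obey the first-order clauses and make all axioms true. A relation is *definable* if a formula with parameters defines it. We evaluate a formula at definable relations by substituting their definitions for its relation variables.

**Lemma 1 (Henkin models).**

1. A sentence is provable in $\mathsf{Park}$ if and only if it is true in all Henkin models.
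2. In a Henkin model, the value of a formula at definable relations does not depend on their definitions. It is monotone in positive variables and antitone in negative ones. Moreover, $\mu X.\psi$ denotes the least definable prefixed point of $\psi$, and this is a fixpoint. The dual statement holds for $\nu$.

*Proof.* For (1), soundness is immediate. For completeness, take the term model of a maximal consistent set with witnesses, and read truth as membership in that set.

Statement (2) is proved by induction on formulas. In the case of $\mu$, the axioms say that $P$ is the least definable prefixed point. Least prefixed points depend monotonically on the operator. Since $\psi(P)$ is again a definable prefixed point, it equals $P$. ∎

An expansion of a Henkin model by definable relations is a Henkin model for the larger signature.

### 2.3 Cyclic-Proof System $\mathsf{CG}^\omega$

Fix a sentence $\phi\in\mathcal F$. We first write it as a system of equations.

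By inserting vacuous $\nu$-binders, we may assume that $\phi$ is a nullary outer fixpoint, and that each $\phi_i$ in the last clause of Definition 2 is an outer fixpoint applied to $\vec y_i$. Name the outer binders $\eta_1X_1,\ldots,\eta_mX_m$, where $\eta_j\in\{\mu,\nu\}$, so that inner binders have smaller indices than those enclosing them. Thus $X_m$ names $\phi$.

In the body of $X_j$, replace each maximal outer fixpoint by its variable and move the existential quantifiers outside queries to the front. This gives a *body*

$$B_j(\vec x_j)=\exists\vec y_j.\beta_j(\vec x_j,\vec y_j).$$

Here $\beta_j$ is a $\wedge,\vee$-combination of $\sigma$-atoms, equalities, atoms $X_i(\vec t)$ and negated queries $\neg Q(\vec t)$. We list the constants of a query among its arguments, so $Q$ itself is constant-free. The queries use the signature $\tau$, which consists of the relation symbols of $\sigma$ and new symbols $\overline X_i$. The symbol $\overline X_i$ stands for $\neg X_i$, and it occurs only in conjunctions $\gamma(\vec t)\wedge\overline X_i(\vec t)$ with a guard $\gamma$.

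For a valuation $\rho$ of $X_{j+1},\ldots,X_m$, define the valuation $\mathrm{Sol}_j(\rho)$ of $X_1,\ldots,X_j$ as follows. The valuation $\mathrm{Sol}_0$ is empty, and

$$G(Z)=B_j(\mathrm{Sol}_{j-1}(Z,\rho),Z,\rho),\qquad P=\eta_jZ.G(Z),\qquad\mathrm{Sol}_j(\rho)=(\mathrm{Sol}_{j-1}(P,\rho),P).\tag{1}$$

These relations are given by LFP formulas positive in $\rho$. By induction on $j$, each component is the value of the corresponding fixpoint subformula of $\phi$ under $(\mathrm{Sol}_j(\rho),\rho)$. Hence, in standard and Henkin models alike, $\phi$ holds exactly when $X_m$ is true in $\mathrm{Sol}_m$. We identify a valuation with its set of true atoms.

Let $k$ be the number of constants plus $\max_j(|\vec x_j|+|\vec y_j|)$. A *positive formula* is a constant-free formula built from atoms, $\top$ and $\bot$ by $\wedge$, $\vee$, $\exists$ and $\mu$.

**Definition 4 (Bases).** A *basis* for $\phi$ is a pair $(\Phi,H)$ satisfying the following conditions.

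- $\Phi$ is a finite set of positive $\tau$-formulas. It contains the atoms $R(\vec x)$ for $R\in\tau$ and the queries of the bodies.
- $H$ is a finite set of implications $\theta_1(\vec z_1)\wedge\cdots\wedge\theta_n(\vec z_n)\to\theta(\vec z)$, with $n\geq0$ and $\theta,\theta_i\in\Phi$, each provable in $\mathsf{Park}$.
- Suppose a $\tau$-structure has a tree decomposition with bags of size at most $k$, and a query $Q$ of the bodies holds at a local tuple $\vec a$. Then $Q(\vec a)$ has a finite derivation from true relational atoms by instances of $H$, each of which has all its elements in one bag.

Lemma 3 will show that a basis always exists. Fix one, and fix a pool $V$ of $2k$ variables. A *fact* is a formal expression $X_q(\vec a)$, said to have *index* $q$, or $\neg\theta(\vec a)$ with $\theta\in\Phi$.

Given total preorders $\preceq_1,\ldots,\preceq_m$ on a set of facts, with strict parts $\prec_p$, we use two abbreviations:

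- $w\preceq u$ means that $w\preceq_pu$ for all $p$.
- For $w$ of index $q$, $w\trianglelefteq u$ means that $w\preceq_pu$ for all $p>q$, and also $w\prec_qu$ if $\eta_q=\mu$.

**Definition 5 (Sequents).** A *sequent* $s$ consists of a $\sigma$-structure $\mathfrak A_s$ on a set $\mathrm{Var}(s)\subseteq V$ of size at most $k$, a set $I_s$ of facts over $\mathrm{Var}(s)$, and total preorders $\preceq_1,\ldots,\preceq_m$ on $I_s$. We require:

- **(S1)** If $\neg R(\vec a)\in I_s$ with $R\in\sigma$, then $R(\vec a)$ is false in $\mathfrak A_s$.
- **(S2)** If $u=\neg\overline X_q(\vec a)\in I_s$, then $X_q(\vec a)\in I_s$ and $X_q(\vec a)\trianglelefteq u$.
- **(S3)** If $u=\neg\theta(\vec a)\in I_s$ and $\bigwedge_i\theta_i(\vec a_i)\to\theta(\vec a)$ is an instance of $H$ over $\mathrm{Var}(s)$, then some $w=\neg\theta_i(\vec a_i)$ is in $I_s$ and satisfies $w\preceq u$.

The sequent is *initial* if $X_m\in I_s$ and every variable of $s$ interprets a constant.

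A sequent is read as an antecedent to be refuted. It describes a few distinct elements and compares the ranks of the facts about them.

**Definition 6 (Inference rule).** The only rule of $\mathsf{CG}^\omega$ is

$$\frac{\text{all cases of }v\text{ in }s}{s}\ (\mathrm{Unfold}),\qquad v=X_j(\vec a)\in I_s.$$

Let $K$ consist of the variables in $\vec a$ and those interpreting constants. A sequent $s'$ is a *case* if the following hold.

1. $\mathrm{Var}(s)\cap\mathrm{Var}(s')=K$, and the structures, facts and preorders of $s$ and $s'$ have the same restriction to $K$.
2. For some $\vec b$ in $\mathrm{Var}(s')$, the formula $\beta_j(\vec a,\vec b)$ is true under this reading:
   - $\sigma$-atoms and equalities are evaluated in $\mathfrak A_{s'}$;
   - $w=X_q(\vec c)$ is true if $w\in I_{s'}$ and $w\trianglelefteq v$;
   - $w=\neg Q(\vec c)$ is true if $w\in I_{s'}$ and $w\preceq v$.

An instance with no cases is an axiom. The new variables of a case are fresh for $s$, but may have occurred below $s$.

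**Definition 7 (Traces and proofs).** A *$p$-trace* along a finite or infinite path $(s_n)$ is a sequence of facts $u_n\in I_{s_n}$ such that, whenever $s_{n+1}$ exists, $u_n\in I_{s_{n+1}}$ and $u_{n+1}\preceq_pu_n$ in $s_{n+1}$. It *progresses* where this comparison is strict.

A *cyclic proof* is a finite derivation in which each open leaf (*bud*) is identified with an inner node (*companion*) carrying the same sequent. It must satisfy the *global trace condition*: every infinite path has a tail with an infinitely progressing $p$-trace, for some $p$. A *refutation* of $\phi$ consists of a cyclic proof of each initial sequent.

## 3 Completeness of $\mathsf{CG}^\omega$ and $\mathsf{Park}$ for $\mathcal F$

The argument has three steps. We first construct a basis. We then turn the unsatisfiability of $\phi$ into a cyclic refutation. Finally, we show that a cyclic refutation excludes Henkin models of $\phi$, so that $\mathsf{Park}$ proves $\neg\phi$.

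### 3.1 The Localization of Queries

Let $\ell$ bound the arities of the fixpoints in the queries of the bodies. A positive formula has *depth at most $r$* if it is a $\wedge,\vee$-combination, possibly empty, of atoms and, when $r>0$, of formulas

$$\exists x.\theta\qquad\text{and}\qquad\xi[\mu Z(\vec z).\delta/Z].$$

Here $\theta,\xi,\delta$ have depth at most $r-1$, and $\xi,\delta$ may use a new relation symbol $Z$ of arity at most $\ell$. Each query of the bodies has a depth.

For a fixed finite signature, finite set of free variables and $r$, there are finitely many such formulas up to renaming and the laws of distributive lattices. This follows by induction on $r$. Conjunctions of all formulas of a given kind are understood modulo this equivalence.

Let $\mathfrak T$ be a finite relational structure with a tree decomposition. A positive formula *holds locally* in a subset $A$ if it holds in the substructure on $A$ when every fixpoint iteration is restricted to local tuples. For a query, local truth in $\mathfrak T$ is ordinary truth, because its fixpoints are guarded.

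Let $\mathfrak M$ be a Henkin model, let $A_0\subseteq A$, and let $h$ be a map into $\mathfrak M$ defined on $A_0$. Write

$$(A,A_0)\to_r(\mathfrak M,h)$$

if every formula of depth at most $r$ with parameters from $A_0$ that holds locally in $A$ is true in $\mathfrak M$ after $h$ is applied to the parameters.

**Lemma 2 (Composition).** Let $C=A\cup B$, and suppose that every local tuple in $C$ lies in $A$ or in $B$. Let $A\cap B\subseteq A_0\subseteq A$ and $A\cap B\subseteq B_0\subseteq B$, and let $h:A_0\cup B_0\to\mathfrak M$. If $(A,A_0)\to_r(\mathfrak M,h)$ and $(B,B_0)\to_r(\mathfrak M,h)$, then $(C,A_0\cup B_0)\to_r(\mathfrak M,h)$.

*Proof.* We use induction on $r$, for all signatures at once. Note that $(A_0\cup B_0)\cap A=A_0$, and likewise for $B$. It suffices to treat the three kinds of generating formulas.

*Atoms.* A true relational atom has a local tuple, which therefore lies in $A_0$ or in $B_0$. Equalities are preserved because $h$ is a function.

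For the other cases we use an observation. Given a tuple $\vec c$ in $A$, let $\chi_{\vec c}(\vec z)$ be the conjunction of all formulas of depth at most $r-1$, with parameters from $A_0$, that $\vec c$ satisfies locally in $A$. Suppose that $\vec c\,'$ satisfies $\chi_{\vec c}$ in $\mathfrak M$. Since $\chi_{\vec c}$ records the equalities among $\vec c$ and $A_0$, the assignment $\vec c\mapsto\vec c\,'$ extends $h$ to a function $h'$, and

$$(A,A_0\cup\vec c)\to_{r-1}(\mathfrak M,h').\tag{2}$$

*The case $\exists x.\theta$.* Take a witness $c$, say in $A$. The formula $\exists z.\chi_c$ has depth at most $r$, so it is true in $\mathfrak M$. Apply (2) and the induction hypothesis to $\theta$.

*The case $\xi[\mu Z.\delta/Z]$.* Let $\emptyset=Z_0\subseteq Z_1\subseteq\cdots$ be the local iteration of $\delta$ in $C$, and let $Z^*$ be the value of $\mu Z.\delta$ in $\mathfrak M$. Each $Z_n$ consists of local tuples, so the induction hypothesis applies to the expansion by $Z_n$. We claim that, for every $n$,

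$$((A,Z_n),A_0)\to_{r-1}((\mathfrak M,Z^*),h),\quad\text{and likewise for }B.\tag{3}$$

Assume (3) for all $i<n$. For $i<n$ and a tuple $\vec c\in Z_{i+1}$ lying in $A$, form $\chi_{\vec c}$ in $(A,Z_i)$ and call it $\chi_{i,\vec c}$. Let $\varepsilon(\vec z,Z)$ be the disjunction of these formulas. It has depth at most $r-1$ and parameters from $A_0$.

Suppose that $\vec c\,'$ satisfies $\chi_{i,\vec c}$ in $(\mathfrak M,Z^*)$. Combine (2) for $(A,Z_i)$ with (3) for $(B,Z_i)$ by the induction hypothesis on $r$. Since $\delta(\vec c)$ holds locally in $(C,Z_i)$, we obtain $\delta(\vec c\,')$ in $(\mathfrak M,Z^*)$, so $\vec c\,'\in Z^*$. Thus $Z^*$ is a definable prefixed point of $\varepsilon$, and

$$\mu Z.\varepsilon\subseteq Z^*\quad\text{in }\mathfrak M.$$

In $A$, on the other hand, the local value of $\mu Z.\varepsilon$ contains the tuples of $Z_i$ lying in $A$ for every $i\le n$. This follows by induction on $i$ and monotonicity.

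Now let $\xi'$ have depth at most $r-1$ and parameters from $A_0$, and suppose it holds locally in $(A,Z_n)$. Then $\xi'[\mu Z.\varepsilon/Z]$ holds locally in $A$. It has depth at most $r$, so it is true in $\mathfrak M$. By monotonicity, $\xi'$ is true in $(\mathfrak M,Z^*)$. The argument for $B$ is symmetric, and (3) follows.

Finally, take $n$ at which the iteration is stable. The induction hypothesis on $r$, applied to (3), transfers $\xi$ from $(C,Z_n)$ to $(\mathfrak M,Z^*)$. ∎

**Lemma 3 (From queries to a basis).** Every sentence of $\mathcal F$ has a basis.

*Proof.* Let $r$ bound the depths of the queries of the bodies. Let $\Phi$ contain these queries, the relational atoms and, for each $i\le k$, representatives of all formulas of depth at most $r$ in $i$ variables. Let $H$ contain all provable implications of the required form in $k$ fixed variables, without repeated premises. Both sets are finite.

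Suppose that $Q(\vec a)$ holds as in Definition 4. Positive formulas commute with directed unions of structures, so we may assume that the decomposition tree is finite. Root it at a bag containing $\vec a$. Write $b(t)$ for the bag at $t$, and $C_t$ for the union of the bags in the subtree at $t$.

We show, from the leaves, that $\theta(\vec c)$ is derivable whenever $\theta\in\Phi$, $\vec c$ lies in $b(t)$, and $\theta(\vec c)$ holds locally in $C_t$. At the root this proves the lemma.

Let $t_1,\ldots,t_n$ be the children of $t$, and put $K_i=b(t)\cap b(t_i)$. Let $\Sigma$ contain the true relational atoms over $b(t)$ and, for each $i$, all instances of members of $\Phi$ over $K_i$ that hold locally in $C_{t_i}$. All members of $\Sigma$ are derivable by the induction hypothesis.

Suppose that $h:b(t)\to\mathfrak M$ makes $\Sigma$ true in a Henkin model. Then $(C_{t_i},K_i)\to_r(\mathfrak M,h)$ for each $i$. Also $h$ is a homomorphism on $b(t)$, so an induction on formulas and iteration stages gives $(b(t),b(t))\to_r(\mathfrak M,h)$.

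Apply Lemma 2 for $i=1,\ldots,n$, with

$$A=b(t)\cup C_{t_1}\cup\cdots\cup C_{t_{i-1}},\qquad A_0=b(t),\qquad B=C_{t_i},\qquad B_0=K_i.$$

Its hypotheses hold by connectedness: $A\cap B=K_i$, and a bag outside the subtree at $t_i$ meets $B$ only within $K_i$. We obtain $(C_t,b(t))\to_r(\mathfrak M,h)$.

Thus $\bigwedge\Sigma\to\theta(\vec c)$, with the elements of $b(t)$ read as variables, is true in all Henkin models. By Lemma 1 it is an instance of $H$. ∎

### 3.2 The Construction of Cyclic Proofs

The next lemma is the usual parity criterion for nested fixpoints. Its proof is in the appendix.

**Lemma 4.** Let $W$ be a set of atoms $X_j(\vec a)$ over a standard structure, and let $N(v)\subseteq W$ for each $v\in W$. Suppose that:

1. for each $v=X_j(\vec a)\in W$, the body $B_j(\vec a)$ holds under the valuation $N(v)$;
2. in every infinite sequence with $v_{n+1}\in N(v_n)$, the largest index $p$ occurring infinitely often has $\eta_p=\nu$.

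Then $W\subseteq\mathrm{Sol}_m$.

We also use the Büchi–Landweber theorem [7]: in a two-player game on a finite graph with an $\omega$-regular winning condition, from each position one of the players has a finite-memory winning strategy.

**Lemma 5 (From unsatisfiability to $\mathsf{CG}^\omega$).** If $\phi$ has no standard model, then it has a refutation in $\mathsf{CG}^\omega$.

*Proof.* Consider the following game, started at an initial sequent. At a sequent $s$, Prover selects a fact $X_j(\vec a)\in I_s$, and Builder selects one of its cases. Prover can always move, since the nullary fact $X_m$ is never lost. Prover wins if Builder cannot move, or if a tail of the play has an infinitely progressing trace.

The game graph is finite because all variables come from $V$. The winning condition is $\omega$-regular because a Büchi automaton can guess the trace.

Suppose that Prover wins from every initial sequent. Unfold a finite-memory winning strategy into a derivation. On each branch, place a back edge at the first repetition of both the sequent and the memory state. The resulting derivation is finite. Each of its infinite paths from the root is a play consistent with the strategy, so the global trace condition holds. This gives a refutation.

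Otherwise, Builder has a winning strategy from some initial sequent. We construct a standard model of $\phi$.

Take the tree of finite plays consistent with this strategy. Each node carries a sequent and has one child for each of its facts $X_j(\vec a)$. Rename variables so that those introduced at a node become globally new elements. The union $\mathfrak T$ of the resulting structures has a tree decomposition with bags of size at most $k$. The nodes containing a given tuple are connected, and adjacent nodes agree on their common elements. Hence all nodes containing the tuple agree on its atoms and facts.

Let $W$ be the set of facts $X_j(\vec a)$ occurring in the tree. Write $u\rightsquigarrow u'$ if there is a chain $u=u_0,\ldots,u_n=u'$, with $n\ge0$, such that each comparison $u_{i+1}\preceq u_i$ holds at some node. Put

$$N(v)=\{w\in W\mid\text{for some }u,\ v\rightsquigarrow u\text{ and }w\trianglelefteq u\text{ at some node}\}.$$

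Since $X_m\in W$, it remains to verify the two conditions of Lemma 4.

*Condition 1.* Let $v=X_j(\vec a)$, and take a node that is a case of $v$, with witness $\vec b$. The atoms counted as true in Definition 6 are true in $\mathfrak T$ under $N(v)$. Consider a fact $\neg Q(\vec c)\preceq v$ at this node, and suppose that $Q(\vec c)$ is true under $N(v)$.

Every occurrence of $\overline X_q$ in $Q$ is guarded. We may therefore interpret $\overline X_q$ as the set of *local* tuples $\vec d$ with $X_q(\vec d)\notin N(v)$. Definition 4 then gives a derivation of $Q(\vec c)$.

Follow this derivation from its conclusion, choosing a premise by (S3) at each step. Each formula $\theta(\vec d)$ on the way satisfies $v\rightsquigarrow\neg\theta(\vec d)$. By (S3), we never meet a rule without premises, so we reach a true relational atom. If it is a $\sigma$-atom, this contradicts (S1). If it is $\overline X_q(\vec d)$, then (S2) gives $X_q(\vec d)\in N(v)$, again a contradiction. Thus $\beta_j(\vec a,\vec b)$ holds under $N(v)$.

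*Condition 2.* Suppose that it fails with index $p$, and discard the initial part of the sequence that contains larger indices. Expanding the definition of $N$ gives an infinite *walk* through pairs of a node and a fact at that node. Each move is of one of two kinds:

- it stays at the node and passes to a $\preceq_p$-smaller or equivalent fact;
- it keeps the fact and passes to an adjacent node.

Infinitely many of the comparisons are strict.

We claim that if a finite walk leads from $(t,u)$ to $(t,u')$, then $u'\preceq_pu$ at $t$, strictly if the walk contains a strict comparison. Use induction on its length. Split the walk into comparisons at $t$ and excursions from $t$. An excursion consists of a move to a neighbour $t'$, a shorter closed walk at $t'$, and a move back. Its first and last facts belong to both nodes, and the two nodes order them in the same way. This proves the claim.

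Each node has finitely many facts. By the claim, the infinite walk therefore visits each node only finitely often. Hence there is a branch $t_0,t_1,\ldots$ such that, for each $n$, the walk eventually stays in the subtree at $t_n$.

For large $n$, let $u_n$ be the fact carried on the last move from $t_n$ to $t_{n+1}$. Between two consecutive such moves lies a closed walk at $t_{n+1}$. By the claim, $(u_n)$ is an infinitely progressing $p$-trace. This is impossible, because the branch is a play won by Builder. ∎

### 3.3 The Elimination of Cycles

Fix a Henkin model $\mathfrak M$. A set of tuples carrying labels from a finite set, such as a set of facts, is *definable* if its part for each label is definable. A *definable prewellorder* is a definable total preorder in which every nonempty definable subset has a least element. It need not be well-founded when viewed from outside $\mathfrak M$.

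**Lemma 6 (Stage comparison).** Let $G$ be the operator of a formula positive in $Z$, and let $P=\mu Z.G(Z)$ in $\mathfrak M$. There is a family $(S_a)_{a\in P}$ of subsets of $P$, defined by a formula depending only on the formula for $G$, such that:

1. $a\in G(S_a)$;
2. $b\in S_a$ if and only if $S_b\subsetneq S_a$;
3. the relation $S_a\subseteq S_b$ is a definable prewellorder on $P$.

The proof is in the appendix. Applying the lemma to each fixpoint in turn gives ranks.

**Lemma 7 (From stages to ranks).** There are definable prewellorders ${\preceq_1}\subseteq\cdots\subseteq{\preceq_m}$ on $W=\mathrm{Sol}_m$ such that, for each $v=X_i(\vec a)\in W$, the body $B_i(\vec a)$ holds under

$$Y(v)=\{w\in W\mid w\trianglelefteq v\}.$$

*Proof.* By induction on $j$, we construct $\preceq_1,\ldots,\preceq_j$ on $\mathrm{Sol}_j(\rho)$ with the same properties. Here the variables above $j$ are interpreted by a definable valuation $\rho$, and the orders are given by fixed formulas in $\rho$. The case $j=0$ is trivial.

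For the induction step, take $G$ and $P$ from (1). If $\eta_j=\mu$, the *stages* are $P$ and the sets $S_{\vec a}$ of Lemma 6, and we put $\mathrm{st}(X_j(\vec a))=S_{\vec a}$. If $\eta_j=\nu$, the only stage is $P$, and we put $\mathrm{st}(X_j(\vec a))=P$. For a fact $w$ of smaller index, let $\mathrm{st}(w)$ be the least stage $S$ with $w\in\mathrm{Sol}_{j-1}(S,\rho)$. This exists by Lemma 6(3).

Let $\preceq_p^S$ and $Y^S$ be given by the induction hypothesis for $(S,\rho)$. Define $w\preceq_jv$ by $\mathrm{st}(w)\subseteq\mathrm{st}(v)$. For $p<j$, let $w\preceq_pv$ hold in the following cases:

- $\mathrm{st}(w)\subsetneq\mathrm{st}(v)$;
- the stages are equal and $v$ has index $j$;
- both stages equal $S$, both indices are below $j$, and $w\preceq_p^Sv$.

These relations are definable, nested total preorders. To find a least element of a nonempty definable set, first minimize the stage and then minimize within that stage.

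Let $v$ have stage $S$. The $X_j$-part of $Y(v)$ contains $S$. This is immediate for $\nu$, and follows from Lemma 6(2) for $\mu$.

If $v=X_j(\vec a)$, then $Y(v)$ also contains $\mathrm{Sol}_{j-1}(S,\rho)$, and $\vec a\in G(S)$. If $v$ has smaller index, then $Y(v)$ contains $Y^S(v)$, because every member of $Y^S(v)$ has stage at most $S$. In both cases the body of $v$ holds by monotonicity. ∎

**Lemma 8 (From $\mathsf{CG}^\omega$ to $\mathsf{Park}$).** If $\phi$ has a refutation in $\mathsf{CG}^\omega$, then $\mathsf{Park}\vdash\neg\phi$.

*Proof.* Otherwise, Lemma 1 gives a Henkin model $\mathfrak M$ of $\phi$. Take $W$ and its orders from Lemma 7. Then $X_m\in W$, and $\preceq$ coincides with $\preceq_1$.

*Realizing sequents.* Extend $W$ to $W^+$ by adding each fact $\neg\theta(\vec a)$ that is true under $Y(v)$ for some $v\in W$. Its *rank* is a $\preceq$-least such $v$, and each member of $W$ is its own rank. Comparing ranks extends every $\preceq_p$ to a definable prewellorder on $W^+$.

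Let $h$ be an injection of at most $k$ variables of $V$ into $\mathfrak M$ whose image contains the constants. Pulling back the structure, $W^+$ and the orders along $h$ gives a sequent. Indeed, (S1) and (S2) follow from the definition of rank. For (S3), evaluate the provable implication under $Y(v)$, where $v$ is the rank of $u$. Its conclusion is false there, so some premise is false, and the negation of that premise has rank at most $v$. We say that $h$ *realizes* this sequent. In particular, some initial sequent is realized. Fix its cyclic proof.

Suppose that $h$ realizes $s$ and that $v=X_j(\vec a)\in I_s$. Lemma 7 supplies witnesses for $B_j(h\vec a)$ under $Y(hv)$. Keep $h$ on $K$, and name the witnesses outside $h(K)$ by variables from $V\setminus\mathrm{Var}(s)$. At least $k$ such variables are available. The resulting map realizes a case of $v$ and agrees with $h$ on $K$.

*A transitive relation.* A *state* is a pair $(t,h)$, where $t$ is a node of the proof and $h$ realizes its sequent. The set of states is definable and nonempty.

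Write $(t,h)\rhd(t',h')$ if there is a nonempty finite path $\pi$ from $t$ to $t'$ with the following property: for every $p$ and every $p$-trace along $\pi$ from $u$ to $u'$, we have $h'u'\preceq_phu$, strictly if the trace progresses.

Only finitely many different lists of comparisons arise from paths, so $\rhd$ is definable. It is transitive, since a trace along a concatenation splits into two traces. By the previous paragraph, every state has a $\rhd$-successor.

*Thinning the states.* Call a set of states *serial* if it is definable and nonempty, and each member has a $\rhd$-successor in it. Fix $p$ and a fact $u$ over $V$. Order states by comparing $hu$ under $\preceq_p$, and place the states whose sequent lacks $u$ in one class at the top. This is a definable prewellorder.

Given a serial set $E$, let $E'$ consist of those $e\in E$ that have no strictly smaller $\rhd$-successor in $E$. For any $e\in E$, a least $\rhd$-successor of $e$ in $E$ belongs to $E'$, by transitivity. Hence $E'$ is serial.

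Repeat this operation for each of the finitely many pairs $(p,u)$. In the resulting set, take a $\rhd$-chain longer than the number of nodes. By transitivity, we obtain states $(t,h)\rhd(t,h')$ such that

$$hu\preceq_ph'u\qquad\text{for all }p\text{ and all facts }u\text{ at }t.\tag{4}$$

Let $\pi$ witness $(t,h)\rhd(t,h')$. A tail of the infinite path $\pi\pi\cdots$ has an infinitely progressing $p$-trace. Let $u_0,u_1,\ldots$ be its facts at the junctions between copies of $\pi$. By (4) and the choice of $\pi$,

$$hu_{i+1}\preceq_ph'u_{i+1}\preceq_phu_i,$$

and the second comparison is strict infinitely often. This is impossible, since $t$ carries finitely many facts. ∎

Lemmas 3, 5 and 8, together with the soundness of $\mathsf{Park}$ in standard models, give the main theorem.

**Theorem 1 (Completeness for $\mathcal F$).** Every sentence $\phi\in\mathcal F$ has a basis. For any basis, the following are equivalent:

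1. $\phi$ has no standard model;
2. $\phi$ has a refutation in $\mathsf{CG}^\omega$;
3. $\mathsf{Park}\vdash\neg\phi$.

The theorem also applies to formulas with free first-order variables, which can be replaced by new constants.

## 4 Completeness for Guarded and Guarded Negation Logics

We begin with GFP. In negation normal form, its formulas are built from $\sigma$-literals and atoms $X(\vec t)$ by $\wedge$, $\vee$, parameter-free $\mu$ and $\nu$, and the quantifications $\exists\vec y.(\alpha\wedge\psi)$ and $\forall\vec y.(\alpha\to\psi)$. Here $\alpha$ is a $\sigma$-atom or equality containing the free variables $\vec z$ of $\psi$.

Existentially quantifying the other argument positions of $\alpha$ gives a guard $\gamma(\vec z)$. The universal formula is then equivalent to $\neg\exists\vec y.(\alpha\wedge\gamma\wedge\neg\psi)$. Negative literals are negated queries. Hence GFP, which is closed under negation, is contained in $\mathcal F$.

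For GFP there is an explicit basis. Let $\Phi$ contain the relational atoms, equality and the queries of the bodies. Let $H$ contain $x=x$ and, for each universal subformula, the implication

$$\alpha\wedge\overline X_i(\vec z)\to\exists\vec y.(\alpha\wedge\gamma(\vec z)\wedge\overline X_i(\vec z)).$$

This is a basis because every tuple satisfying $\alpha$ is local. With it, $\mathsf{CG}^\omega$ is *analytic*: each fact is a literal or names an instance of a subformula of the refuted sentence.

**Theorem 2 (Completeness for GFP).** A GFP sentence $\psi$ is valid if and only if $\neg\psi$ has an analytic refutation in $\mathsf{CG}^\omega$, if and only if $\mathsf{Park}\vdash\psi$.

Since constants are allowed, this includes the standard translation of the hybrid $\mu$-calculus with backward and global modalities.

We next consider GNFP-UP [4]. Its formulas are built from atoms by $\wedge$, $\vee$, $\exists$, guarded negations $\gamma(\vec x)\wedge\neg\psi(\vec x)$, and fixpoints $[\mu Y(\vec y).\gamma(\vec y)\wedge\psi](\vec t)$, which may have parameters. All free variables of a negated formula must be guarded. For this purpose, the parameters of the fixpoint binding $Y$ count as free variables of $Y(\vec t)$. Atomic guards are reduced to ours as above. GNFP [3] is the part without parameters.

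**Lemma 9 (From GNFP-UP to $\mathcal F$).** Let $\psi$ be a GNFP-UP formula without free relation variables. Then $\psi$ and $\neg\psi$ are provably equivalent in $\mathsf{Park}$ to formulas of $\mathcal F$.

*Proof.* We use three standard identities. Their usual proofs compare only definable prefixed points, so they hold in Henkin models.

- **(F1)** Parameters $\vec z$ can be absorbed into the arguments of a fixpoint, by replacing $Y(\vec t)$ with $\widehat Y(\vec t,\vec z)$.
- **(F2)** A simultaneous least fixpoint can be computed by nested least fixpoints, in any order (Bekić's identity).
- **(F3)** $\mu U.\gamma\wedge\psi(U)$ equals $\mu U.\gamma\wedge\psi(\gamma\wedge U)$.

Define *normal formulas* and *blocks* simultaneously. A normal formula is a query in which some free relation variables have been replaced by blocks, without capture. A block is $\gamma(\vec x)\wedge\neg\psi$ or $[\mu U(\vec x).\gamma(\vec x)\wedge\psi](\vec x)$, where $\psi$ is normal and its free first-order variables are among $\vec x$. Normal formulas are closed under replacing a free relation variable by a normal formula in its argument variables.

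*Normalization.* We show by induction on size that a formula can be made normal, preserving equivalence and polarities, by replacing each maximal guarded negation with a block. Free relation variables are allowed here and carry no parameters.

The only nontrivial case is $\mu Y(\vec y).\gamma\wedge\psi_0$, with parameters $\vec z$. Replace $Y(\vec t)$ by $\widehat Y(\vec t,\vec z)$ in its body. Negations remain guarded, by the convention on parameters. The induction hypothesis turns the body into $F(\widehat Y,\vec g(\widehat Y))$. Here $\vec g$ are blocks, and $F$ is a query in which $\widehat Y$ occurs only in the form $\widehat Y(\vec t,\vec z)$.

Apply (F2) to the system $\widehat Y=F(\widehat Y,\vec U)$, $\vec U=\vec g(\widehat Y)$. The required fixpoint is $L(\vec U^*)$, where

$$L(\vec U)=\mu\widehat Y.F(\widehat Y,\vec U),\qquad\vec U^*=\mu\vec U.\vec g(L(\vec U)).$$

Reversing (F1) makes $L(\vec U)$ a query with parameters $\vec z$. Each $g_i(L(\vec U))$ is normal and implies its guard. By (F2), each $U_i^*$ is therefore given by a block, and $L(\vec U^*)$ has the required form.

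*Translation.* By (F3), we may assume that each variable $U$ bound by a block occurs only as $\gamma\wedge U$. Treat this conjunction as a third kind of block. For a normal formula $\psi=Q[g_1,\ldots,g_n]$, where $g_i$ has guard $\gamma_i$, put

$$\psi^+=Q[g_1^\oplus,\ldots,g_n^\oplus],\qquad\psi^-=\neg Q[\gamma_1\wedge\neg g_1^\ominus,\ldots,\gamma_n\wedge\neg g_n^\ominus].$$

In $\psi^+$, the parameters of the fixpoints of $Q$ are absorbed by (F1). Blocks are translated as follows, where $U'$ is a new variable standing for $\neg U$.

| $g$ | $g^\oplus$ | $g^\ominus$ |
|---|---|---|
| $\gamma\wedge\neg\psi$ | $\gamma\wedge\psi^-$ | $\psi^+$ |
| $\gamma\wedge U$ | $\gamma\wedge U$ | $U'$ |
| $\mu U.\psi$ | $\mu U.\psi^+$ | $\nu U'.\psi^-$ |

In the last row, positivity ensures that $U'$ is not free in $\psi^+$ and $U$ is not free in $\psi^-$. By induction, $g$ is equivalent to both $g^\oplus$ and $\gamma\wedge\neg g^\ominus$. Hence $\psi^+$ and $\psi^-$ are formulas of $\mathcal F$ equivalent to $\psi$ and $\neg\psi$. ∎

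Every Datalog query is expressible in $\mathcal F$ by (F2), because outer fixpoints need no guards. Applying Theorem 1 to $\bigwedge\Gamma\wedge\neg\psi$ gives the following.

**Theorem 3 (Completeness for GNFP and GNFP-UP).** Let $\psi$ be a formula of GFP, GNFP or GNFP-UP. Let $\Gamma$ be a finite set of formulas of these logics and of arbitrary Datalog queries. Assume that no relation variable is free. Then $\Gamma\models\psi$ if and only if $\mathsf{Park}\vdash\bigwedge\Gamma\to\psi$.

The theorem covers the standard translation of propositional dynamic logic with intersection and converse. There, iteration is a unary fixpoint with a parameter, and every negation is unary.

**Remark.** The guards on query fixpoints in Definition 1 cannot be dropped. Without them, $\mathcal F$ would contain $P\wedge\neg P'$ for all Datalog queries $P$ and $P'$. Containment of Datalog queries is undecidable [20], and every failure of containment has a finite witness. The valid containments are therefore not recursively enumerable, so no sound effective calculus derives them all.

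## 5 Conclusion

We have given an analytic cyclic-proof system that is complete for guarded fixpoint logic. We have also shown that first-order logic with Park's axioms is complete for GFP, GNFP and GNFP-UP. Consequently, a sentence of these logics has a standard model as soon as it has a Henkin model.

Our inductive proofs compare fixpoint stages, and the formulas that do so are not guarded. We have not shown that the induction formulas can be kept inside the fragment of the conclusion. Another question is the size of the inductive proofs, for which the argument through Henkin models gives no explicit bound.

## A Details of Proofs in Section 3

### A.1 Lemma 4

*Proof.* We prove the following by induction on $j$. If $W'\subseteq W$ contains only indices at most $j$, and $N(v)\subseteq W'\cup\rho$ for all $v\in W'$, then $W'\subseteq\mathrm{Sol}_j(\rho)$. The case $j=0$ is trivial, and the case $j=m$ is the lemma.

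Take $G$ and $P$ from (1), and let $Z$ be the $X_j$-part of $W'$. It suffices to show $Z\subseteq P$, since the induction hypothesis for $(P,\rho)$ then covers the rest of $W'$.

Suppose that $\eta_j=\nu$. By the induction hypothesis, the rest of $W'$ lies in $\mathrm{Sol}_{j-1}(Z,\rho)$. Condition 1 gives $Z\subseteq G(Z)$, so $Z\subseteq P$.

Suppose that $\eta_j=\mu$. Let $W_v$ be the set of facts reachable from $v$ by a nonempty $N$-path inside $W'$. By condition 2, the relation $w\in W_v$ is well-founded on facts of index $j$. Let $v=X_j(\vec a)\in W'$, and assume inductively that the $X_j$-part of $W_v$ lies in $P$. The rest of $W_v$ lies in $\mathrm{Sol}_{j-1}(P,\rho)$ by the induction hypothesis on $j$. Since $N(v)\subseteq W_v\cup\rho$, condition 1 gives $\vec a\in G(P)=P$. ∎

### A.2 Lemma 6

*Proof.* For a definable family $R=(R_a)_{a\in P}$ of subsets of $P$, regarded as a relation, put

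$$\Psi(R)_a=\{b\in P\mid a\notin G(R_b)\}.$$

The formula for $\Psi$ is negative in $R$, so the formula for $\Psi\circ\Psi$ is positive. Let $S$ be the least definable fixpoint of $\Psi\circ\Psi$, and let $T=\Psi(S)$. Then $S=\Psi(T)$. Also $T$ is a fixpoint of $\Psi\circ\Psi$, so $S\subseteq T$. For $a,b\in P$ we have

$$b\in S_a\iff a\notin G(T_b),\qquad\qquad b\in T_a\iff a\notin G(S_b).\tag{5}$$

Let $\mathrm{Acc}=\mu A.\{a\in P\mid S_a\subseteq A\}$. Call $a\in P$ *regular* if:

- $S_a=T_a$;
- $S_a\cup\{a\}\subseteq G(S_a)$;
- $a\in\mathrm{Acc}$;
- $S_a\subseteq S_b$ for all $b\in P\setminus S_a$.

Regularity is definable, so we can form

$$D=\nu A.\{a\in P\mid a\text{ is regular and }G(S_a)\subseteq A\}.$$

For $a\in D$ we have $S_a\subseteq G(S_a)\subseteq D$, and hence $a\in G(D)$. Thus $D\subseteq G(D)\subseteq P$. Since $G(T_a)\subseteq D$ for every $a\in D$, (5) gives

$$D\subseteq S_b\qquad\text{for all }b\in P\setminus D.\tag{6}$$

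Let $a\in G(D)\setminus D$. For $b\in P\setminus D$, (6) gives $a\in G(S_b)$, so $b\notin T_a$. Therefore

$$D\subseteq S_a\subseteq T_a\subseteq D.$$

Together with (6) and $D\subseteq G(D)\cap\mathrm{Acc}$, this shows that $a$ is regular and that $G(S_a)=G(D)$. Hence $G(D)$ is a definable postfixed point of the operator defining $D$, so $G(D)\subseteq D$. It follows that $P\subseteq D$. Every element of $P$ is therefore regular, which proves statement 1.

By (5), we now have $b\notin S_a$ if and only if $a\in G(S_b)$. If $b\notin S_a$, then $S_a\subseteq S_b$ by regularity. Conversely, $S_a\subseteq S_b$ gives $a\in G(S_b)$, so $b\notin S_a$. Finally, if $b\in S_a$, then $b\in G(S_a)$, so $a\notin S_b$ and $S_b\subseteq S_a$. This proves statement 2 and shows that the sets $S_a$ form a chain.

Suppose that a definable set $E\subseteq P$ has no least element. By statement 2, $S_a$ meets $E$ for every $a\in E$. Hence $P\setminus E$ is a prefixed point of the operator defining $\mathrm{Acc}$. Since $\mathrm{Acc}=P$, the set $E$ is empty. This proves statement 3. ∎
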